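\documentclass[preprint,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\begin{document}

\title{Geometric phase in AdS spacetime beyond the Markov approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the geometric phase of a uniformly accelerated Unruh-DeWitt detector coupled to a massless conformal scalar field in anti-de Sitter (AdS) spacetime, without the Markov or the rotating-wave approximation. A recent Markovian calculation found the phase of an isolated system at every subcritical acceleration, followed by a jump at the critical one. We obtain the complete second-order correction for any number of cycles, any acceleration, and Dirichlet, transparent or Neumann boundary conditions. It depends on the acceleration, the AdS radius and the boundary condition even in the subcritical regime, vanishes in the flat limit, and has no jump. The known critical and supercritical formulas are its leading term for many cycles. For long times, where perturbation theory fails, we prove a closed formula for the phase per cycle, with an error bound that is uniform in the acceleration up to the critical value. At an infinite sequence of subcritical accelerations this phase departs from the isolated value by an amount of order one, however weak the coupling. The passage to the critical behavior is a crossover whose width is of fourth order in the coupling.
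\end{abstract}

\maketitle

\section{Introduction}

A quantum state that moves along a curve in state space picks up a phase fixed by the curve alone~\cite{Pancharatnam,Berry,AA,SB}. Tong \textit{et al.} extended this notion to the mixed states of an open system~\cite{Tong}, which makes it a probe of the environment. It has been used in this way for the Unruh effect~\cite{MFM,HuYu} and for the thermal character of de Sitter (dS) spacetime~\cite{TianJing}.

In anti-de Sitter (AdS) spacetime of radius $\ell$, a detector with proper acceleration $a$ registers a temperature only if $a\ell>1$~\cite{DeserLevin,Jennings}. Qiu, Zhang and Yu~\cite{QZY} recently computed the one-cycle geometric phase of an Unruh-DeWitt (UDW) detector in this setting from a Markovian master equation. For $a\ell\ge1$ they found corrections of second order in the coupling $\mu$ that depend on the boundary condition. For $a\ell<1$ they found that the detector evolves as if it were isolated. Their phase is therefore discontinuous at $a\ell=1$, and for an inertial detector it does not approach the Minkowski value as $\ell\to\infty$.

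The Markov approximation, however, describes long times and requires field correlations that decay~\cite{Davies}. One cycle is not a long time, and along a subcritical orbit the correlations are periodic. The corresponding discrete spectrum is well known from studies of detector response and entanglement in AdS~\cite{Ng,Pitelli,BYZM}, and recoherence of an oscillator in AdS has been discussed in a semi-Markovian scheme~\cite{Biswas}. Memory effects have also been examined for an accelerated qubit in flat spacetime~\cite{Moustos} and for geometric phases in other environments~\cite{Chen,Lombardo,Farias}. To our knowledge, the geometric phase in AdS has not been obtained beyond the Markov approximation.

In this paper we do so, and obtain two results. The first, Eqs.~(\ref{delta})--(\ref{Y}), is the complete order-$\mu^2$ correction after $N$ cycles, for every acceleration. It corrects the subcritical result of Ref.~\cite{QZY} and contains the critical and supercritical results as its large-$N$ limit. The second, Eqs.~(\ref{cstar})--(\ref{long}), gives the phase per cycle at times long enough for the detector's state to change completely. Its error bound holds uniformly for $0\le a\ell\le1$.

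The second result builds on two ideas from quantum optics. A level coupled with equal strength to equally spaced modes, in the rotating-wave approximation, obeys a delay equation that is solved by Laguerre polynomials~\cite{Stey,Milonni,Aranda}. Counter-rotating terms can be absorbed by dressing the states of the atom~\cite{Zheng,Cao}. What we add is a proof that the full UDW model in AdS reduces to such a delay equation, and the geometric phase that follows. Error bounds for the rotating-wave approximation at large frequency are available~\cite{Balmaseda}. Here we need times of order $\mu^{-2}$ and arbitrarily small mode spacing, and in that regime the counter-rotating terms affect the leading order through the Lamb shift.

Section~\ref{sec2} expresses the order-$\mu^2$ phase through the Wightman function. Section~\ref{sec3} presents the AdS results for the three classes of orbits and compares them with dS spacetime, and Sec.~\ref{sec4} concludes. The longer proofs are in the Appendixes. We set $c=\hbar=1$.

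\section{The basic formalism}
\label{sec2}

We use the model and the initial condition of Ref.~\cite{QZY}. The Hamiltonian is
\begin{equation}
H=\tfrac12\omega_0\sigma_3+H_f+\mu\,\sigma_1\phi[x(\tau)]\;,
\label{H}
\end{equation}
where $H_f$ describes the free field and $\tau$ is the proper time along a stationary worldline. At $\tau=0$ the field is in its vacuum and the detector is in the state $\cos\frac\theta2|+\rangle+\sin\frac\theta2|-\rangle$, with $0<\theta<\pi$.

By Wick's theorem the reduced state $\rho=\frac12(1+\bm r\cdot\bm\sigma)$ depends on the field only through $W(s)=\langle0|\phi[x(\tau+s)]\phi[x(\tau)]|0\rangle$. To have a well-defined evolution we multiply the Fourier transform $\mathcal G(\omega)=\int ds\,e^{i\omega s}W(s)$ by $e^{-\epsilon^2\omega^2}$. This replaces $W$ by its convolution $W_\epsilon$ with a narrow Gaussian. The term of order $\mu^{2n}$ in the Dyson series for $\rho(\tau)$ then has trace norm at most $[2\mu^2\tau^2W_\epsilon(0)]^n/n!$, and odd orders vanish. Hence $\rho$ and, by the same estimate, $\dot\rho$ are entire functions of $\mu^2$.

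Let $|\varphi(\tau)\rangle$ be the eigenvector of $\rho(\tau)$ with the larger eigenvalue, and define, modulo $2\pi$,
\begin{equation}
\Phi(\tau_1,\tau_2)=\arg\langle\varphi(\tau_1)|\varphi(\tau_2)\rangle+i\int_{\tau_1}^{\tau_2}\langle\varphi|\dot\varphi\rangle\,d\tau\;.
\label{phase}
\end{equation}
Since the initial state is pure, $\Phi(0,T)$ is the geometric phase of Ref.~\cite{Tong}. We write $T_0=2\pi/\omega_0$ and $T=NT_0$, with $N$ a positive integer.

In terms of the polar angles $(\vartheta,\chi)$ of $\bm r$ we may take $|\varphi\rangle=\cos\frac\vartheta2|+\rangle+e^{i\chi}\sin\frac\vartheta2|-\rangle$. The second term of Eq.~(\ref{phase}) is then $-\int\sin^2\frac\vartheta2\,d\chi$. Put $\vartheta=\theta+\vartheta_1$ and $\chi=\omega_0\tau+\chi_1$, where $\vartheta_1$ and $\chi_1$ are $O(\mu^2)$. To this order the first term of Eq.~(\ref{phase}) is $\chi_1(T)\sin^2\frac\theta2$, and it cancels the contribution of $\chi_1$ to the second. The Lamb shift therefore drops out, and
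\begin{equation}
\Phi(0,T)=-\pi N(1-\cos\theta)-\frac{\omega_0}{2}\sin\theta\int_0^T(T-\tau)\,\dot\vartheta_1(\tau)\,d\tau+O(\mu^4)\;.
\label{variation}
\end{equation}

In the interaction picture $\sigma_1$ becomes $\bm e(\tau)\cdot\bm\sigma$, with $\bm e=(\cos\omega_0\tau,-\sin\omega_0\tau,0)$. The second-order Dyson term gives, for the Bloch vector $\tilde{\bm r}$ in this picture,
\begin{equation}
\frac{d\tilde{\bm r}}{d\tau}=4\mu^2\int_0^\tau ds\,\big[\operatorname{Re}W_\epsilon(s)\;\bm e\times(\bm e'\times\bm r_0)+\operatorname{Im}W_\epsilon(s)\;\bm e\times\bm e'\big]+O(\mu^4)\;,
\end{equation}
where $\bm e'=\bm e(\tau-s)$ and $\bm r_0=(\sin\theta,0,\cos\theta)$. Projecting on $(\cos\theta,0,-\sin\theta)$, we find to the same order
\begin{equation}
\dot\vartheta_1=4\mu^2\sin\theta\int_0^\tau ds\,\big[\cos\theta\cos\omega_0\tau\cos\omega_0(\tau-s)\operatorname{Re}W_\epsilon(s)-\sin\omega_0s\operatorname{Im}W_\epsilon(s)\big]\;.
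\end{equation}
We insert this in Eq.~(\ref{variation}) and integrate over $\tau$ from $s$ to $T$, using $\omega_0T=2\pi N$. The outcome is
\begin{equation}
\Phi(0,T)=-\pi N(1-\cos\theta)+\mu^2\omega_0\sin^2\theta\int_0^T\!ds\Big[K_I\operatorname{Im}W_\epsilon-\frac{\cos\theta}{2}K_R\operatorname{Re}W_\epsilon\Big]+O(\mu^4)\;,
\label{general}
\end{equation}
with
\begin{equation}
K_I(s)=(T-s)^2\sin\omega_0s\;,\qquad K_R(s)=(T-s)^2\cos\omega_0s-(T-s)\frac{\sin\omega_0s}{\omega_0}\;.
\label{kernels}
\end{equation}
We set $K_I=K_R=0$ for $s>T$. Equation~(\ref{general}) involves only correlations over times shorter than $T$, and it does not require them to decay.

\section{The geometric phase of an accelerated detector in AdS spacetime}
\label{sec3}

For a massless conformal scalar in four-dimensional AdS spacetime, the Wightman functions along the three classes of uniformly accelerated orbits~\cite{Jennings,QZY} are all given by
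\begin{equation}
W(s)=-\frac1{4\pi^2}\left[\frac1{\xi(s-i0)^2}-\frac{\zeta}{\xi(s-i0)^2-4\ell^2}\right],\quad
\xi(s)=\frac2\kappa\sin\frac{\kappa s}2\;,\quad\kappa^2=\frac1{\ell^2}-a^2\;.
\label{W}
\end{equation}
The values $\zeta=1,0,-1$ correspond to Dirichlet, transparent and Neumann conditions~\cite{Avis}. The function $\xi$ is entire in $\kappa^2$. The singularities of $W$ are governed by the two times
\begin{equation}
\tau_e=\frac2\kappa\arcsin\kappa\ell\;,\qquad P=\frac{2\pi}{\kappa}\;.
\end{equation}
The first is the delay of the earliest echo from the boundary. It is real for every $a$, and it equals $\pi\ell$ at $a=0$ and $2\ell$ at $a\ell=1$. The second is the period of $W$, and it is defined only for $a\ell<1$.

As in Ref.~\cite{QZY}, we compare with an inertial detector in Minkowski spacetime, for which $W_M=-1/[4\pi^2(s-i0)^2]$. Let $\delta$ be the limit $\epsilon\to0$ of the order-$\mu^2$ term of $\Phi(0,T)-\Phi_M(0,T)$, with both phases taken from Eq.~(\ref{general}). In each phase separately the $K_R$ term has the logarithmic divergence familiar from sharp switching~\cite{LoukoSatz}, but the difference is finite. Our first result, proved in Appendix~\ref{appA}, is the following.

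\textit{For every $a\ge0$ and every $N$,}
\begin{equation}
\delta=\mu^2\sin^2\theta\,(X+Y\cos\theta)\;,
\label{delta}
\end{equation}
\textit{where}
\begin{align}
X&=\frac{\omega_0}{4\pi}\bigg\{\frac{\zeta K_I(\tau_e)}{4a\ell^2}+\sum_{m\ge1}\Big[\zeta\,\frac{K_I(mP+\tau_e)-K_I(mP-\tau_e)}{4a\ell^2}-K_I'(mP)\Big]\bigg\}\;,
\label{X}\\
Y&=-\frac{\omega_0}{8\pi^2}\int_0^Tds\,\bigg[K_R''(s)\ln\Big|\frac{\xi(s)}{s}\Big|-\frac{\zeta K_R'(s)}{4a\ell^2}\ln\Big|\frac{\xi(s-\tau_e)}{\xi(s+\tau_e)}\Big|\bigg]\;.
\label{Y}
\end{align}
\textit{The sum over $m$ is finite for $a\ell<1$ and absent for $a\ell\ge1$. At $a=0$ the terms containing $\zeta$ are replaced by $-\zeta\sum_{m\ge0}K_I'(mP+P/2)$ inside the braces and by $\zeta K_R''(s)\ln|\cos(s/2\ell)|$ in the integrand.}

At $\theta=\pi/2$ no subtraction is needed. Since $\operatorname{Im}W_M=\delta'(s)/4\pi$, the order-$\mu^2$ term of $\Phi_M$ is $-\pi\mu^2N^2/2$, in agreement with the Markovian value used in Ref.~\cite{QZY}. The order-$\mu^2$ term of the AdS phase is then $\mu^2(X-\pi N^2/2)$.

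If the evolution ends before the first echo, $T\le\tau_e$, the result simplifies to
\begin{equation}
X=0\;,\qquad Y=\frac{\omega_0}{8\pi^2}\int_0^Tds\,K_R(s)\Big[\frac1{\xi^2}-\frac1{s^2}+\frac{\zeta}{4\ell^2-\xi^2}\Big]\;.
\label{noecho}
\end{equation}
For $T\ll\ell$ and $aT\ll1$ the bracket is $\kappa^2/12+\zeta/4\ell^2+O[(a^2+\ell^{-2})^2s^2]$. Using $\int_0^TK_R\,ds=T/\omega_0^2$, we obtain at fixed $N$
\begin{equation}
\delta=\mu^2\sin^2\theta\cos\theta\left[\frac{N}{48\pi}\,\frac{1+3\zeta-a^2\ell^2}{\omega_0^2\ell^2}+O\!\left(\frac{(a^2+\ell^{-2})^2}{\omega_0^4}\right)\right].
\label{weak}
\end{equation}
This expansion holds on both sides of $a\ell=1$, and it vanishes in the flat inertial limit.

\subsection{Subcritical accelerations}

For $a\ell<1$, the generating function of the Chebyshev polynomials $U_n$ turns Eq.~(\ref{W}) into the mode sum (cf.~Refs.~\cite{Ng,BYZM})
\begin{equation}
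W_\epsilon(s)=\sum_{n\ge1}w_ne^{-in\kappa s}\;,\qquad
w_n=\frac{\kappa^2}{4\pi^2}\big[n-\zeta\,U_{n-1}(2a^2\ell^2-1)\big]e^{-\epsilon^2n^2\kappa^2}\;.
\label{modes}
\end{equation}
Here $U_{n-1}(2a^2\ell^2-1)=\sin(n\kappa\tau_e)/\sin(\kappa\tau_e)$ has modulus at most $n$, so $w_n\ge0$. The spectrum is $2\pi\sum_nw_n\delta(\omega-n\kappa)$. The result $\mathcal G(\pm\omega_0)=0$ of Ref.~\cite{QZY} is correct between these peaks and misses the peaks themselves.

Even between the peaks the detector is not isolated at order $\mu^2$. For one cycle, isolation would require $X=\pi/2$ for all $a$, $\ell$ and $\zeta$. But $\tau_e\ge2\ell$ on subcritical orbits, so $X=0$ whenever $\omega_0\ell\ge\pi$. As an example with echoes, take $a=0$, $\omega_0\ell=1/2$ and $N=1$. Equation~(\ref{X}) gives $X=\pi/4+\zeta/2$, which distinguishes the three boundary conditions. Inserting Eq.~(\ref{modes}) directly in Eq.~(\ref{general}) provides an independent check:
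\begin{equation}
X-\frac\pi2=-\frac2\pi\sum_{n\ge1}n\,[1+\zeta(-1)^n]\Big[\frac1{(2n-1)^2}-\frac1{(2n+1)^2}\Big]=-\frac\pi4+\frac\zeta2\;.
\end{equation}

We now turn to long times, at which an expansion in $\mu$ is no longer useful, and keep $\epsilon>0$ fixed. Let $n_*$ be an integer nearest to $\omega_0/\kappa$, and set
\begin{equation}
k_n=\frac{2\omega_0\mu^2w_n}{\omega_0+n\kappa}\quad(n\ge1)\;,\qquad k_n=0\quad(n\le0)\;,\qquad k_*=k_{n_*}\;.
\label{kn}
\end{equation}
Define a decay rate and a shifted gap by
\begin{equation}
\gamma=Pk_*\;,\qquad\Omega=\omega_0+\lim_{J\to\infty}\sum_{|n|\le J,\;n\ne n_*}\frac{k_n-k_*}{\omega_0-n\kappa}\;.
\label{gammaOmega}
\end{equation}
With $L_m$ the Laguerre polynomials and $L_{-1}=0$, put
\begin{equation}
c_*(\tau)=\sum_{0\le m\le\tau/P}e^{-(i\Omega+\gamma/2)(\tau-mP)}\,\big[L_m-L_{m-1}\big]\big(\gamma(\tau-mP)\big)\;,\qquad p=|c_*(\tau)|^2\;.
\label{cstar}
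\end{equation}
The accuracy of this amplitude will be measured by
\begin{equation}
\mathcal E=\mu(1+x)^2\;,\qquad x=\big(\mu^2\omega_0+\mu\sqrt{\omega_0\kappa}\,\big)\tau\;.
\label{error}
\end{equation}
Our second result, proved in Appendix~\ref{appB}, is the following.

\textit{There are constants $C,\mathcal E_0>0$, depending only on $\omega_0$, $\ell$, $\epsilon$ and $\theta$, with this property. For all $0\le a\ell<1$, $\mu>0$ and $\tau\ge0$ with $\mathcal E\le\mathcal E_0$, the exact reduced state satisfies}
\begin{equation}
\big|\rho_{++}(\tau)-p\cos^2\tfrac\theta2\big|+\big|\rho_{+-}(\tau)-\tfrac12c_*(\tau)\sin\theta\big|\le C\mathcal E\;,
\label{state}
\end{equation}
\textit{and the geometric phase of the cycle that starts at $\tau$ is, modulo $2\pi$,}
\begin{equation}
\Phi(\tau,\tau+T_0)=-\pi\left[1-\frac{(1+\cos\theta)\,p-1}{\sqrt{1-(1+\cos\theta)^2\,p(1-p)}}\right]+R\;,\qquad|R|\le C\mathcal E\;.
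\label{long}
\end{equation}

The isolated value $-\pi(1-\cos\theta)$ corresponds to $p=1$. The variable $x$ counts, up to a constant, the number of lifetimes or Rabi periods that have elapsed, and the error is small as long as $x\ll\mu^{-1/2}$.

At a fixed subcritical acceleration only the nearest mode matters. With $\Delta=n_*\kappa-\omega_0$, Appendix~\ref{appB} gives
\begin{equation}
p=1-\frac{4k_*}{\Delta^2+4k_*}\sin^2\Big(\frac\tau2\sqrt{\Delta^2+4k_*}\Big)+O(\mathcal E)\;,
\label{rabi}
\end{equation}
where the constant may now depend on $a$, and the second term is absent if $k_*=0$. If $\Delta\ne0$, the phase per cycle is the isolated one up to $O(\mu+\mu^3\omega_0\tau)$. In this sense the conclusion of Ref.~\cite{QZY} holds at leading order for nonresonant accelerations.

It fails at leading order at the resonant accelerations
\begin{equation}
a_n=\sqrt{\frac1{\ell^2}-\frac{\omega_0^2}{n^2}}\;,\qquad n>\max(1,\omega_0\ell)\;,
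\label{an}
\end{equation}
which accumulate at $1/\ell$. For these $|U_{n-1}|<n$, so $w_n>0$ under all three boundary conditions, and $p=\cos^2(\mu\sqrt{w_n}\,\tau)+O(\mathcal E)$. The phase per cycle then sweeps from $-\pi(1-\cos\theta)$ to $-2\pi$ and back. To average it over one sweep, note that both the distribution of $p$ and the square root in Eq.~(\ref{long}) are invariant under $p\to1-p$. We may therefore put $p=1/2$ in the numerator, and find
\begin{equation}
\overline\Phi=-\pi-2\sin^2\frac\theta2\;\mathbf K\Big(\cos^2\frac\theta2\Big)+O(\mu)\;,\qquad
\mathbf K(k)=\int_0^{\pi/2}\frac{dy}{\sqrt{1-k^2\sin^2y}}\;.
\label{average}
\end{equation}
At $\theta=\pi/2$ this differs from the isolated value by $\mathbf K(1/2)\approx1.69$ radians per cycle, however small $\mu$ is.

\subsection{Critical and near-critical accelerations}

For a fixed number of cycles the correction $\delta$ is continuous at $a\ell=1$. It is even real analytic in $a$ there, unless $T=2\ell$. To see this, take $|\kappa|$ small. The sum in Eq.~(\ref{X}) then vanishes, while $\tau_e$ and $\ln[\xi(s)/s]$ are analytic in $\kappa^2$ for $s$ in a bounded set. It remains to consider $K_I(\tau_e)$ and $\int_0^TK_R'(s)\ln|s\mp\tau_e|\,ds$. These are continuous in $\tau_e>0$ and analytic except at $\tau_e=T$, which proves the claim.

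For long times, Eqs.~(\ref{state}) and (\ref{long}) extend to $a\ell=1$, because their constants do not depend on $a$. Indeed, as $\kappa\to0$, Eq.~(\ref{modes}) is a Riemann sum that tends to the critical $W_\epsilon$ uniformly on bounded intervals. By the Dyson bound, $\rho$ and $\dot\rho$ converge as well. Only $m=0$ survives in Eq.~(\ref{cstar}), and so
\begin{equation}
p=e^{-\gamma\tau}\;,\qquad\gamma=\frac{\mu^2\omega_0}{2\pi}\Big(1-\frac{\zeta\sin2\omega_0\ell}{2\omega_0\ell}\Big)e^{-\epsilon^2\omega_0^2}\qquad(a\ell=1)\;.
\label{critical}
\end{equation}
Apart from the regulator, this is the decay law of Ref.~\cite{QZY}.

Equation~(\ref{cstar}) shows how this law joins the subcritical behavior. The relevant parameter is $\lambda=\gamma P$, the number of lifetimes in one period of the field:
\begin{equation}
1-a^2\ell^2=\Big(\frac{2\pi\gamma\ell}{\lambda}\Big)^2\;.
\label{window}
\end{equation}
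A fixed $\lambda$ thus means $1-a\ell\propto\mu^4$. In this window $\mathcal E=O(\mu)$ for bounded $\gamma\tau$. For $\tau\le P$ the detector decays as on the critical orbit, $p=e^{-\gamma\tau}$. For $P\le\tau\le2P$ it reabsorbs the radiation that AdS has refocused onto it:
\begin{equation}
p=\Big|e^{-\gamma\tau/2}-e^{i\Omega P}\,\gamma(\tau-P)\,e^{-\gamma(\tau-P)/2}\Big|^2\;.
\label{revival}
\end{equation}
For large $\lambda$ the phase per cycle first relaxes to $-2\pi$. It then revives, with a peak at $p\simeq4/e^2$ when $\tau\simeq P+2/\gamma$. For $\lambda$ of order one the two terms in Eq.~(\ref{revival}) interfere. Their relative phase contains $(\Omega-\omega_0)P$, which is of order one, so here the Lamb shift cannot be neglected.

\subsection{Supercritical accelerations}

For $a\ell>1$ there is a single echo, with $\tau_e=(2/|\kappa|)\operatorname{arcsinh}|\kappa|\ell$. Equation~(\ref{X}) reduces to
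\begin{equation}
X=\frac{\pi N^2\zeta\sin\omega_0\tau_e}{4a\omega_0\ell^2}\,\Big(1-\frac{\tau_e}{T}\Big)^2\,\Theta(T-\tau_e)\;,
\label{Xsuper}
\end{equation}
where $\Theta$ is the step function. The same expression holds at $a\ell=1$. For $N=1$ the first factor is the coefficient found in Ref.~\cite{QZY}. The other two factors express retardation: the reflected field acts on the detector only after it has returned.

The whole Markovian correction is recovered for many cycles. When $a\ell\ge1$, the difference $W-W_M$ is smooth for $s>\tau_e$ and is $O(s^{-2})$ at infinity. As $N\to\infty$, the functions $K_I/T^2$ and $K_R/T^2$ stay bounded. They tend to $\sin\omega_0s$ and $\cos\omega_0s$, with all derivatives, on bounded intervals. By dominated convergence, the integrals in Eq.~(\ref{general}) become Fourier transforms of $W-W_M$. Writing $\mathcal D_\pm=\mathcal G(\pm\omega_0)-\mathcal G_M(\pm\omega_0)$ and taking $\mathcal G$ from Refs.~\cite{Jennings,QZY}, we get
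\begin{align}
\lim_{N\to\infty}\frac{\delta}{N^2}&=-\frac{\pi^2\mu^2}{2\omega_0}\sin^2\theta\,\big[2(\mathcal D_+-\mathcal D_-)+(\mathcal D_++\mathcal D_-)\cos\theta\big]\nonumber\\
&=-\frac{\pi\mu^2}4\sin^2\theta\left[\Big(1-\frac{\zeta\sin\omega_0\tau_e}{2a\omega_0\ell^2}\Big)\Big(2+\cos\theta\coth\frac{\pi\omega_0}{|\kappa|}\Big)-2-\cos\theta\right].
\label{markov}
\end{align}
The right-hand side is the correction that Ref.~\cite{QZY} assigns to one cycle. It is in fact the coefficient of $N^2$ at large $N$, and at $N=1$ the omitted terms can dominate. For example, with $\zeta=0$ and $\omega_0\gg a$, Eq.~(\ref{markov}) is exponentially small, whereas Eq.~(\ref{weak}) is of order $\mu^2|\kappa|^2/\omega_0^2$.

\subsection{Comparison with the dS spacetime}

Along a uniformly accelerated orbit in dS spacetime of radius $\ell$, the Wightman function is Eq.~(\ref{W}) with $\zeta=0$ and $\kappa^2=-(a^2+\ell^{-2})$~\cite{DeserLevin,TianJing}. Equations~(\ref{delta})--(\ref{Y}) therefore apply with these substitutions, and they give the finite-time form of the result of Ref.~\cite{TianJing}. There are no echoes, so $X=0$ for every $N$. For a large gap,
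\begin{equation}
\delta_{dS}\simeq-\frac{\mu^2N}{48\pi}\,\frac{1+a^2\ell^2}{\omega_0^2\ell^2}\,\sin^2\theta\cos\theta\;.
\end{equation}
For an inertial detector this is opposite to the transparent AdS value in Eq.~(\ref{weak}). In units of that value, the Dirichlet, Neumann and dS corrections are $4$, $-2$ and $-1$. A single cycle of an inertial detector thus distinguishes all four cases.

\section{Conclusion}
\label{sec4}

We have determined the geometric phase of a uniformly accelerated UDW detector in AdS spacetime with the memory of the field retained. For a fixed number of cycles, one expression covers all accelerations, and it passes continuously through $a\ell=1$. The distinction between subcritical and critical motion appears only at long times. There the detector is nearly isolated off resonance, acquires an order-one correction per cycle at the accelerations~(\ref{an}), and passes over to exponential decay within the window~(\ref{window}).

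These results have definite limits. The finite-time terms refer to the sharp switch-on of Ref.~\cite{QZY} and would change with the switching protocol. The long-time bound holds at fixed $\epsilon$, and it controls the phase per cycle, not the total phase modulo $2\pi$ after very many cycles. We have not proved a corresponding long-time bound for $a\ell>1$, where the field is thermal.

\appendix

\section{The correction after $N$ cycles}
\label{appA}

We have $\xi(s)^2-4\ell^2=\xi(s-\tau_e)\xi(s+\tau_e)$ and $\sin\kappa\tau_e=2\kappa a\ell^2$. Together with $\partial_s\ln\xi=\frac\kappa2\cot\frac{\kappa s}2$, these identities give, just below the real axis,
\begin{equation}
W-W_M=\frac1{4\pi^2}\left[\partial_s^2\ln\frac{\xi(s)}s+\frac{\zeta}{4a\ell^2}\,\partial_s\ln\frac{\xi(s-\tau_e)}{\xi(s+\tau_e)}\right].
\label{logs}
\end{equation}
For $a=0$ the second term in the bracket is $\zeta\,\partial_s^2\ln\cos(s/2\ell)$, and it is treated in the same way as the first.

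The boundary value of $\partial_s\ln\xi$ is $\partial_s\ln|\xi|+i\pi\sum_m\delta(s-mP)$. Here $m$ runs over all integers if $a\ell<1$, and only the term $\delta(s)$ is present otherwise. The real part of $W-W_M$ is thus Eq.~(\ref{logs}) with absolute values inside the logarithms and distributional derivatives. The imaginary part is
\begin{equation}
\frac1{4\pi}\sum_{m\ne0}\delta'(s-mP)+\frac{\zeta}{16\pi a\ell^2}\sum_m\big[\delta(s-mP-\tau_e)-\delta(s-mP+\tau_e)\big]\;.
\label{imag}
\end{equation}
Both parts are smooth near $s=0$. Both are second derivatives of locally integrable functions whose local integrals grow at most polynomially.

To remove the regulator, use a smooth cutoff to split each kernel in Eq.~(\ref{kernels}) into a piece supported near $s=0$ and a remainder. On the support of the first piece, $W_\epsilon-W_{M,\epsilon}$ converges uniformly. The remainder has compact support and a bounded weak second derivative, because $K_{R,I}(T)=K_{R,I}'(T)=0$. We may move two derivatives onto it, and Gaussian smoothing converges in $L^1$ on bounded intervals. The limit $\epsilon\to0$ therefore exists, even when an echo arrives exactly at $s=T$.

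Pairing Eq.~(\ref{imag}) with $\omega_0K_I$ gives Eq.~(\ref{X}). Pairing the real part with $-\omega_0K_R/2$ and integrating by parts gives Eq.~(\ref{Y}). No boundary terms arise at $s=0$, where the first logarithm is $O(s^2)$ and the second vanishes.

\section{The phase per cycle at long times}
\label{appB}

In this Appendix $a\ell<1$ and $0<\mu\le1$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\omega_0$, $\ell$, $\epsilon$ and $\theta$. For vectors, $O(\cdot)$ refers to the norm.

\subsection{Reduction to one amplitude}

By Eq.~(\ref{modes}), the reduced state is exactly the one generated by
\begin{equation}
H=\omega_0\sigma_+\sigma_-+H_f+\mu\sigma_1\phi\;,\qquad H_f=\sum_{n\ge1}\omega_nb_n^\dagger b_n\;,\qquad\phi=b(g)+b^\dagger(g)\;.
\end{equation}
Here $\omega_n=n\kappa$ and $g_n=\sqrt{w_n}$ for $n\ge1$, and $b^\dagger(h)=\sum_nh_nb_n^\dagger$. We write $\omega$ for multiplication by $\omega_n$ and put $f=g/(\omega_0+\omega)$. Since $w_n\le n\kappa^2e^{-\epsilon^2n^2\kappa^2}/2\pi^2$, comparison with an integral gives
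\begin{equation}
\|g\|+\|\omega^{-1/2}g\|+\|f\|+\|\omega^{-1/2}f\|\le C\;.
\label{norms}
\end{equation}
The standard estimate
\begin{equation}
\|\phi\Psi\|\le2\|\omega^{-1/2}g\|\,\|H_f^{1/2}\Psi\|+\|g\|\,\|\Psi\|
\label{phibound}
\end{equation}
shows that $H$ is self-adjoint on the domain of $H_f$. The trial vectors below lie in this domain and contain a bounded number of quanta. On such vectors $b(h)$ and $b^\dagger(h)$ are bounded by $C\|h\|$.

We dress the two states $|\mp,0\rangle$ as follows:
\begin{align}
G&=|-,0\rangle-\mu\,b^\dagger(f)|+,0\rangle+\mu^2H_f^{-1}b^\dagger(g)b^\dagger(f)|-,0\rangle\;,\\
Z&=\sigma_1G-2\omega_0\mu^2H_f^{-1}b^\dagger(f)^2|+,0\rangle\;.
\end{align}
The two vectors containing $H_f^{-1}$ have norm at most $C$, by Eq.~(\ref{norms}) and $\omega_n+\omega_m\ge2\sqrt{\omega_n\omega_m}$. Applying $H$ to $G$ term by term, we find
\begin{equation}
(H-E)G=O(\mu^3)\;,\qquad E=-\mu^2\langle g,f\rangle\;.
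\label{HG}
\end{equation}
Next, $[H,\sigma_1]=\omega_0\sigma_1-2\omega_0\sigma_-$, and
\begin{equation}
-\sigma_-G=\mu\,b^\dagger(f)|-,0\rangle=\mu\,b^\dagger(f)G+\mu^2b^\dagger(f)^2|+,0\rangle+O(\mu^3)\;.
\end{equation}
The second term of $Z$ is chosen to cancel the two-quantum term here. Hence
\begin{equation}
(H-E)Z=\omega_0Z+2\omega_0\mu\,b^\dagger(f)G+O(\mu^3)\;.
\label{HZ}
\end{equation}
Finally, $[H,b^\dagger(\psi)]=b^\dagger(\omega\psi)+\mu\langle g,\psi\rangle\sigma_1$ gives
\begin{equation}
(H-E)\,b^\dagger(\psi)G=b^\dagger(\omega\psi)G+\mu\langle g,\psi\rangle Z+O(\mu^3\|\psi\|)\;.
\label{Hpsi}
\end{equation}

Let $c$ and $\psi$ solve
\begin{equation}
i\dot c=\omega_0c+\mu\langle g,\psi\rangle\;,\qquad i\dot\psi=\omega\psi+2\omega_0\mu fc\;,\qquad c(0)=1\;,\quad\psi(0)=0\;.
\label{linear}
\end{equation}
This evolution is unitary for the squared norm $|c|^2+\sum_n(\omega_0+\omega_n)|\psi_n|^2/2\omega_0$. Thus $|c|\le1$ and $\|\psi\|^2\le2$ at all times. By Eqs.~(\ref{HZ}) and (\ref{Hpsi}), the vector $cZ+b^\dagger(\psi)G$ solves the Schr\"odinger equation for $H-E$ with a residual $O(\mu^3)$. By Eq.~(\ref{HG}), so does the constant vector $G$. Since $G=|-,0\rangle+O(\mu)$ and $Z=|+,0\rangle+O(\mu)$, Duhamel's formula yields
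\begin{align}
e^{-i(H-E)\tau}|-,0\rangle&=|-,0\rangle+O(\mu+\mu^3\tau)\;,\nonumber\\
e^{-i(H-E)\tau}|+,0\rangle&=c\,|+,0\rangle+b^\dagger(\psi)|-,0\rangle+O(\mu+\mu^3\tau)\;.
\end{align}
Tracing out the field, we obtain
\begin{equation}
\rho_{++}=|c|^2\cos^2\tfrac\theta2+O(\mu+\mu^3\tau)\;,\qquad\rho_{+-}=\tfrac12c\sin\theta+O(\mu+\mu^3\tau)\;.
\label{reduced}
\end{equation}

\subsection{The delay equation}

Let $c_*$ vanish for $\tau<0$ and satisfy, for $\tau\ge0$,
\begin{equation}
\dot c_*=-\Big(i\Omega+\frac\gamma2\Big)c_*-\gamma F\;,\qquad F(\tau)=\sum_{m\ge1}c_*(\tau-mP)\;,\qquad c_*(0)=1\;.
\label{delay}
\end{equation}
This is the equation of Refs.~\cite{Stey,Milonni}. With $q=z+i\Omega+\gamma/2$ and $y=e^{-zP}$, the Laplace transform of its solution is, for large $\operatorname{Re}z$,
\begin{equation}
\frac{1-y}{q-(q-\gamma)y}=(1-y)\sum_{m\ge0}y^m\frac{(q-\gamma)^m}{q^{m+1}}\;.
\end{equation}
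Since $(q-\gamma)^m/q^{m+1}$ is the transform of $e^{-(i\Omega+\gamma/2)\tau}L_m(\gamma\tau)$, the solution is Eq.~(\ref{cstar}).

From $F(\tau+P)=F(\tau)+c_*(\tau)$ we get $d|c_*|^2/d\tau=-\gamma\,[\,|F(\tau+P)|^2-|F(\tau)|^2]$. As $F=0$ on $[0,P)$, it follows that
\begin{equation}
|c_*(\tau)|^2+\gamma\int_\tau^{\tau+P}|F|^2ds=1\;.
\end{equation}
In particular $p\le1$ and $\gamma\int_0^\tau|F|^2ds\le\tau/P$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\gamma\int_0^\tau|F|\,ds\le\tau\sqrt{\gamma/P}=\tau\sqrt{k_*}\;.
\label{Fbound}
\end{equation}

\subsection{Comparison of the two amplitudes}

Put $\Delta_n=n\kappa-\omega_0$ for all integers $n$. We first show that
\begin{equation}
k_n\le C\mu^2\kappa\;,\qquad\frac{|k_n-k_*|}{|\Delta_n|}\le\frac{C\mu^2\kappa}{\omega_0+|\Delta_n|}\quad(n\ne n_*)\;,\qquad\gamma+|\Omega-\omega_0|\le C\mu^2\;.
\label{kbounds}
\end{equation}
The first bound follows from that on $w_n$, and it implies the bound on $\gamma$. For the second, note that $|\Delta_n|\ge|n-n_*|\kappa/2$. If $a\ell\le1/2$, then $\kappa$ is bounded below and the first bound suffices. If $a\ell>1/2$, write $k_n=\mu^2\kappa\,j(n\kappa)$, where $j(\nu)=0$ for $\nu\le0$ and
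\begin{equation}
j(\nu)=\frac{\omega_0\,e^{-\epsilon^2\nu^2}}{2\pi^2(\omega_0+\nu)}\Big(\nu-\frac{\zeta\sin\nu\tau_e}{2a\ell^2}\Big)\qquad(\nu>0)\;.
\end{equation}
This function is bounded and Lipschitz uniformly in $a$, because $\tau_e\le\pi\ell$. Hence $|k_n-k_*|\le C\mu^2\kappa\min(\omega_0,|\Delta_n|)$, as required.

For the last bound, split the sum in Eq.~(\ref{gammaOmega}) at $|\Delta_n|=\omega_0$. Since $\kappa\le1/\ell$, the inner part has $O(1/\kappa)$ terms, each $O(\mu^2\kappa)$. In the outer part, $\sum k_n/|\Delta_n|\le C\mu^2$ by Eq.~(\ref{norms}). The remaining series $k_*\sum1/\Delta_n$ alternates when it is ordered by $|\Delta_n|$, so its modulus is at most $k_*/\omega_0$. This proves Eq.~(\ref{kbounds}).

Now set $u=e^{i\omega_0\tau}c$ and $v=e^{i\omega_0\tau}c_*$, and let $*$ denote convolution over $[0,\tau]$. Eliminating $\psi$ from Eq.~(\ref{linear}) gives
\begin{equation}
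\dot u+Q*u=0\;,\qquad Q(s)=\sum_nk_ne^{-i\Delta_ns}\;.
\label{volterra}
\end{equation}
To compare this with Eq.~(\ref{delay}), define
\begin{equation}
M(s)=i\sum_{n\ne n_*}\frac{k_n-k_*}{\Delta_n}\,e^{-i\Delta_ns}\;.
\end{equation}
By Parseval's identity and Eq.~(\ref{kbounds}), the integral of $|M|^2$ over any interval of length $P$ is at most $C\mu^4$. Therefore, using also Eqs.~(\ref{delay}) and (\ref{Fbound}),
\begin{equation}
\int_0^\tau|M|\,ds\le C\mu^2\sqrt{\tau(1+\tau/P)}\le C\mu(1+x)\;,\qquad\int_0^\tau|\dot v|\,ds\le Cx\;.
\label{L1}
\end{equation}
Poisson summation gives, in the sense of distributions,
\begin{equation}
M'(s)=Q(s)-\gamma\sum_{m\in\mathbf Z}e^{im\omega_0P}\delta(s-mP)\;.
\label{Mprime}
\end{equation}
So $M$ is piecewise smooth and jumps by $-\gamma$ at $s=0$. Its symmetric Fourier sum at $s=0$ converges to the midpoint of the jump, and by Eq.~(\ref{gammaOmega}) this sum is $-i(\Omega-\omega_0)$. Thus $M(0^+)=-i(\Omega-\omega_0)-\gamma/2$, and Eq.~(\ref{delay}) reads
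\begin{equation}
\dot v=M(0^+)\,v-\gamma\sum_{m\ge1}e^{im\omega_0P}v(\tau-mP)\;.
\end{equation}
On the other hand, Eq.~(\ref{Mprime}) and an integration by parts give, for almost every $\tau$,
\begin{equation}
Q*v=M-M(0^+)\,v+M*\dot v+\gamma\sum_{m\ge1}e^{im\omega_0P}v(\tau-mP)\;.
\end{equation}
Adding the last two equations, we find $\dot v+Q*v=M+M*\dot v$. Variation of constants in Eq.~(\ref{volterra}) then gives $v-u=u*(M+M*\dot v)$. Since $|u|\le1$, Eq.~(\ref{L1}) implies
\begin{equation}
|c-c_*|\le\Big(\int_0^\tau|M|\,ds\Big)\Big(1+\int_0^\tau|\dot v|\,ds\Big)\le C\mu(1+x)^2\;.
\end{equation}
Together with Eq.~(\ref{reduced}) and $\mu^3\omega_0\tau\le\mu x$, this proves Eq.~(\ref{state}).

\subsection{The geometric phase}

Let $\Psi(\tau)$ be the exact total state. Conservation of energy gives $\langle H_f\rangle\le\omega_0+\mu\|\phi\Psi\|$. Combined with Eq.~(\ref{phibound}), this shows that $\|\phi\Psi\|\le C$ at all times. The exact Heisenberg equations therefore give
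\begin{equation}
\dot{\bm r}=\omega_0\,\hat{\bm z}\times\bm r+2\mu\,\big(0,-\langle\sigma_3\phi\rangle,\langle\sigma_2\phi\rangle\big)=\omega_0\,\hat{\bm z}\times\bm r+O(\mu)\;.
\label{precession}
\end{equation}
By Eq.~(\ref{state}), up to errors $O(\mathcal E)$,
\begin{equation}
r_3=(1+\cos\theta)p-1\;,\qquad|\bm r|^2=1-(1+\cos\theta)^2p(1-p)\ge1-\cos^4\tfrac\theta2>0\;.
\label{bloch}
\end{equation}
If $\mathcal E_0$ is small enough, $|\bm r|$ is thus bounded away from zero on $[0,\tau+T_0]$. By Eq.~(\ref{precession}), the curve $\bm r/|\bm r|$ and its derivative then stay within $O(\mu)$ of a free precession during $[\tau,\tau+T_0]$. The free precession has the phase $-\pi[1-r_3(\tau)/|\bm r(\tau)|]$. Evaluate Eq.~(\ref{phase}) for both curves in a gauge that is smooth except at the pole farther from the precession circle. The two values differ by $O(\mu)$, and Eq.~(\ref{bloch}) now gives Eq.~(\ref{long}).

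The same estimate relates this phase to the total one. By Eq.~(\ref{phase}), the increment $\Phi(0,\tau+T_0)-\Phi(0,\tau)$ differs from $\Phi(\tau,\tau+T_0)$ only through the overlap terms. The rays at $\tau$ and $\tau+T_0$ are $O(\mu)$ apart, so the difference is $O(\mu/|\langle\varphi(0)|\varphi(\tau)\rangle|)$.

\subsection{Fixed subcritical acceleration}

Here the constants may also depend on $a$. Let $v_1$ solve Eq.~(\ref{volterra}) with $Q$ replaced by $k_*e^{-i\Delta s}$ and with $v_1(0)=1$. This is the two-state Rabi problem. Thus $|v_1|\le1$, $|\dot v_1|\le\sqrt{k_*}$, and $|v_1|^2$ is the explicit part of Eq.~(\ref{rabi}). The rest of $Q$ is the derivative of $M_1=i\sum_{n\ne n_*}k_ne^{-i\Delta_ns}/\Delta_n$, and $|M_1|\le C\mu^2$. Hence
\begin{equation}
\dot v_1+Q*v_1=M_1-M_1(0)\,v_1+M_1*\dot v_1=O\big(\mu^2(1+\mu\tau)\big)\;.
\end{equation}
As before, $|u-v_1|\le C\mu^2\tau(1+\mu\tau)\le C\mathcal E$, which proves Eq.~(\ref{rabi}).

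If $\Delta\ne0$, consider the pair $c_1=\exp[-i(\omega_0-\sum_{n\ge1}k_n/\Delta_n)\tau]$ and $\psi_1=2\omega_0\mu fc_1/(\omega_0-\omega)$. In the conserved norm, it solves Eq.~(\ref{linear}) with a residual $O(\mu^3)$ and an initial error $O(\mu)$. So $|c|=1+O(\mu+\mu^3\tau)$. Equation~(\ref{reduced}) and the preceding subsection then give the isolated phase per cycle with the same accuracy.

\begin{thebibliography}{99}

\bibitem{Pancharatnam} S. Pancharatnam, Proc. Indian Acad. Sci. A {\bf 44}, 247 (1956).

\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 392}, 45 (1984).

\bibitem{AA} Y. Aharonov and J. Anandan, Phys. Rev. Lett. {\bf 58}, 1593 (1987).

\bibitem{SB} J. Samuel and R. Bhandari, Phys. Rev. Lett. {\bf 60}, 2339 (1988).

\bibitem{Tong} D. M. Tong, E. Sj\"oqvist, L. C. Kwek, and C. H. Oh, Phys. Rev. Lett. {\bf 93}, 080405 (2004).

\bibitem{MFM} E. Mart\'{\i}n-Mart\'{\i}nez, I. Fuentes, and R. B. Mann, Phys. Rev. Lett. {\bf 107}, 131301 (2011).

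\bibitem{HuYu} J. Hu and H. Yu, Phys. Rev. A {\bf 85}, 032105 (2012).

\bibitem{TianJing} Z. Tian and J. Jing, J. High Energy Phys. 04 (2013) 109.

\bibitem{DeserLevin} S. Deser and O. Levin, Class. Quantum Grav. {\bf 14}, L163 (1997).

\bibitem{Jennings} D. Jennings, Class. Quantum Grav. {\bf 27}, 205005 (2010).

\bibitem{QZY} L. Qiu, J. Zhang, and H. Yu, arXiv:2603.16084.

\bibitem{Davies} E. B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).

\bibitem{Ng} K. K. Ng, R. B. Mann, and E. Mart\'{\i}n-Mart\'{\i}nez, Phys. Rev. D {\bf 98}, 125005 (2018).

\bibitem{Pitelli} J. P. M. Pitelli, B. S. Felipe, and R. A. Mosna, arXiv:2108.10192.

\bibitem{BYZM} D. Bhattacharya, J. Yang, M. Zhang, and R. B. Mann, arXiv:2609.29992.

\bibitem{Biswas} M. Biswas and A. Mazumdar, arXiv:2607.18407.

\bibitem{Moustos} D. Moustos and C. Anastopoulos, arXiv:1611.02477.

\bibitem{Chen} J.-J. Chen, J.-H. An, Q.-J. Tong, H.-G. Luo, and C. H. Oh, arXiv:1001.3454.

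\bibitem{Lombardo} F. C. Lombardo and P. I. Villar, arXiv:1503.06897.

\bibitem{Farias} M. B. Far\'{\i}as, F. C. Lombardo, A. Soba, P. I. Villar, and R. S. Decca, arXiv:1912.05513.

\bibitem{Stey} G. C. Stey and R. W. Gibberd, Physica {\bf 60}, 1 (1972).

\bibitem{Milonni} P. W. Milonni, J. R. Ackerhalt, H. W. Galbraith, and M.-L. Shih, Phys. Rev. A {\bf 28}, 32 (1983).

\bibitem{Aranda} D. Aranda-Lozano, H. M. Castro-Beltr\'an, J. R\'ecamier, R. Rom\'an-Ancheyta, and C. A. Gonz\'alez-Guti\'errez, arXiv:2611.13465.

\bibitem{Zheng} H. Zheng, S. Y. Zhu, and M. S. Zubairy, Phys. Rev. Lett. {\bf 101}, 200404 (2008).

\bibitem{Cao} X. Cao, Q. Ai, C. P. Sun, and F. Nori, arXiv:1011.3862.

\bibitem{Balmaseda} A. Balmaseda, D. Lonigro, and J. M. P\'erez-Pardo, arXiv:2608.31090.

\bibitem{Avis} S. J. Avis, C. J. Isham, and D. Storey, Phys. Rev. D {\bf 18}, 3565 (1978).

\bibitem{LoukoSatz} J. Louko and A. Satz, Class. Quantum Grav. {\bf 25}, 055012 (2008).

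\end{thebibliography}
\end{document}
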